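\documentclass{article}

\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,thmtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{result}{Result}

\newcommand{\Pclass}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\BPdot}{\mathsf{BP}\cdot}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\QMAH}{\mathsf{QMAH}}
\newcommand{\QCPH}{\mathsf{QCPH}}
\newcommand{\QPH}{\mathsf{QPH}}
\newcommand{\QEPH}{\mathsf{QEPH}}
\newcommand{\QS}{\mathsf{Q\Sigma}_2}
\newcommand{\R}{\mathbb{R}}
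\newcommand{\calM}{\mathcal{M}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{Toda's reduction stops at quantum proofs:\\ On counting oracles and the quantum polynomial hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The first half of Toda's theorem replaces any constant number of alternating quantifiers by one randomized counting query. Miloschewsky, Podder and Rudolph extended it to quantum verifiers with classical proofs, showing $\mathsf{QCPH}\subseteq\mathsf{BP}\cdot\mathsf{PP}$, and their argument works relative to every unitary oracle. We show that this fails once the proofs are quantum. Namely, we construct a unitary oracle $U$ such that
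\begin{align*}
\mathsf{P}^{\mathsf{QMA}^U}\cap\mathsf{Q\Sigma}_2^U\not\subseteq\mathsf{BP}\cdot\mathsf{PP}^U.
\end{align*}
Thus the reduction breaks down at the second level of the $\mathsf{QMA}$ hierarchy, of the quantum polynomial hierarchy, and of its entangled variant.

We also determine how much adaptivity a counting oracle can save. Relative to $U$, randomized machines with $t$ rounds of parallel $\mathsf{PP}$ queries can simulate $\ell$ adaptive $\mathsf{QMA}$ queries if and only if $\ell=O(t\log n)$. Hence the brute-force simulation is optimal, whereas one $\mathsf{PP}$ query suffices for any polynomial number of $\mathsf{NP}$ queries.

The main tool is a Jensen inequality for random subspaces. For a suitable distribution on nonzero projectors $P$, no polynomial $q$ of low degree and weight can make the expectation of $\log|q(P)|$ noticeably smaller than $\log|q(0)|$. For coordinate subspaces, Valiant--Vazirani hashing violates this inequality.
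\end{abstract}

\section{Introduction}

Toda's theorem $\PH\subseteq\Pclass^{\PP}$~\cite{Tod91} begins with a compression step, in which randomness turns a constant number of quantifiers into a single counting query. In the form given by Toda and Ogiwara and by Tarui, this step states that $\PH\subseteq\BPdot\PP$~\cite{TO92,Tar93}. We call it \emph{Toda's reduction}. The randomness is needed, as Beigel gave an oracle relative to which even $\Pclass^\NP$ is not contained in $\PP$~\cite{Bei94}.

The search for a quantum Toda theorem is as old as the quantum polynomial hierarchies of~\cite{GSS+22}. In $\QCPH$, a quantum verifier receives alternately quantified classical proofs. In $\QPH$ the proofs are unentangled quantum states, and in $\QEPH$ each player may entangle their own proofs~\cite{GY24}. There is also the tower $\QMAH=\QMA\cup\QMA^\QMA\cup\cdots$, studied in~\cite{AIK22}. For classical proofs, Miloschewsky, Podder and Rudolph recently established Toda's reduction~\cite{MPR26}. Their proof uses the verifier only through its acceptance probability, so it holds in the presence of any unitary black box.

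\begin{observation}[Following~\cite{MPR26}]\label{obs:qcph}
For every unitary oracle $U$, $\QCPH^U\subseteq\BPdot\PP^U$.
\end{observation}
\begin{proof}
Let $f$ map an oracle circuit to its acceptance probability. Theorem~3.8 of~\cite{MPR26} holds for every $f:\{0,1\}^*\to[0,1]$. It gives a randomized reduction from any problem in $\QCPH^U$ to a promise problem $\Phi$, together with a $\mathsf{GapP}$ oracle machine $g$. For every completion $A$ of the gapped threshold problem of $f$, the value $g^A$ is $1$ on $\Phi_{\mathrm{yes}}$ and $0$ on $\Phi_{\mathrm{no}}$.

Run a random branch of the machine for $2g-1$, answering each distinct query by an independent amplified quantum estimate of $f$. If the branch outputs $\sigma\in\{-1,0,1\}$, accept with probability $(1+\sigma)/2$. The bias of this circuit is a positive multiple of $\E[2g^A-1]$, where the answers of $A$ are independent. With enough amplification, $A$ agrees with a completion on all possible queries except with probability much smaller than the reciprocal of the number of branches. As in Lemma~3.9 of~\cite{MPR26}, the bias then has the correct sign.
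\end{proof}

Less is known for quantum proofs. We have $\QMA\subseteq\PP$~\cite{MW05}, and even $\Pclass^{\QMA[O(\log n)]}\subseteq\PP$~\cite{GY19}. The second level $\QS$ of $\QPH$, which equals $\QEPH$~\cite{GY24}, is contained in $\mathsf{PSPACE}$~\cite{JW09}. Counting upper bounds are known when one of the two players is classical or is measured first~\cite{GW20,KRR+26}.

The proof of~\cite{MPR26} relies on Valiant--Vazirani isolation~\cite{VV86}. Isolating quantum witnesses is an open problem~\cite{ABOBS22}, and it is impossible relative to a quantum oracle~\cite{AHHN24}. Moreover, relative to a classical oracle, $\QMA$ lies outside the hierarchies built from classical proofs~\cite{Wan26,Cak26}. These results block particular routes to Toda's reduction, but they leave the inclusion itself open. Their hard problems are in $\QMA$, and so a $\PP$ machine solves them without isolating anything.

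\subsection{Our results}

We show that the inclusion itself fails relative to a unitary oracle.

\begin{result}[\cref{cor:main}]\label{res:main}
There exists a unitary oracle $U$ such that
\begin{align*}
\Pclass^{\QMA^U}\cap\QS^U\not\subseteq\BPdot\PP^U.
\end{align*}
In particular, $\BPdot\PP^U$ contains $\QCPH^U$ but none of $\QMAH^U$, $\QPH^U$ and $\QEPH^U$.
\end{result}

The separating problem is a total language. Its verifiers have perfect completeness and soundness, and no query leaves the promise. Hence the obstruction comes from the quantum proofs, and the choice among the access models of~\cite{MPR26} plays no role. The $\PP$ machine may use $U$ coherently and may have arbitrarily small bias.

Next, we allow more than one counting query. A machine can simulate $O(\log n)$ adaptive $\QMA$ queries with one round of parallel $\PP$ queries by asking about every branch at once. We show that nothing better is possible, even with randomness. Below, $\PP\|t$ denotes $t$ rounds of polynomially many parallel queries.

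\begin{result}[\cref{thm:oracle}]\label{res:rounds}
Relative to the same oracle, for all polynomial-time computable and polynomially bounded $t,\ell\geq1$,
\begin{align*}
\Pclass^{\QMA^U[\ell]}\subseteq\BPP^{\PP^U\|t}\iff\ell(n)=O(t(n)\log n).
\end{align*}
\end{result}

For $t=1$, this shows that the logarithmic bound of Gharibian and Yirka~\cite{GY19} is the exact limit of Toda's reduction for $\QMA$ queries in this model.

Both results follow from an inequality about polynomials. The basic black-box $\QMA$ problem asks whether a subspace is nonzero~\cite{AK07}, and a counting query is the sign of a polynomial $q$ in the projector $P$ onto the subspace.

\begin{result}[\cref{thm:jensen}, informal]\label{res:jensen}
There is a distribution $\mu$ on nonzero projectors such that every polynomial $q$ of low degree and weight, with $q(0)$ not too small, satisfies
\begin{align*}
\E_{P\sim\mu}[\log\abs{q(P)}]-\log\abs{q(0)}\geq\Pr_{P\sim\mu}[q(P)q(0)\leq0]-\mathrm{negl},
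\end{align*}
where the logarithm is truncated from below.
\end{result}

No such distribution exists on coordinate subspaces, which model sets of classical witnesses. There, a product of factors $1-\sum_{a\in S}P_{aa}$ over random sets $S$ equals $1$ at zero and vanishes with high probability on any nonzero $P$. This is the polynomial behind Toda's reduction.

Under $\mu$, the subspace is Haar-random and its dimension is drawn from many widely separated scales. A polynomial could become typically small in two ways, by having zeros at the likely dimensions or by fluctuating at a fixed dimension. We show that either one forces it to be much larger at the next scale. The first case follows from the inequalities of Markov and Remez. For the second, we use the fact that a random subspace has no preferred basis to bound the effective Hermite degree, and then apply Gaussian anticoncentration. Geometric weights on the scales make the gains pay for the losses.

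To obtain the separation, we fill a list of empty subspaces one at a time and ask for the parity of the number filled. By \cref{res:jensen}, the logarithm of the bias of a counting query is almost a submartingale, and it gains in expectation whenever the answer is likely to change. Its range is polynomial, so the answer changes only polynomially often. The problem is a version of Beigel's \textsc{Odd-Max-Bit}, and the growth argument is an average-case form of his doubling argument~\cite{Bei94}. Averaging a polynomial over subspaces of a given dimension is the symmetrization step of the unitary polynomial method~\cite{SY23}.

\subsection{Discussion}

\Cref{obs:qcph,res:main} locate the boundary of Toda's reduction for black-box verifiers. Quantum verification is compatible with it, and quantum proofs are not.

Two limitations should be stated plainly. First, the oracle is unitary. Our proof needs anticoncentration for continuous random variables, and we do not obtain a classical oracle or an unrelativized separation. Second, we do not separate any hierarchy from $\Pclass^\PP$ with unrestricted adaptivity. \Cref{res:rounds} excludes every fixed polynomial number of rounds, but the separating languages lie in $\Pclass^\QMA\subseteq\Pclass^\PP$. We leave open whether $\NP^\QMA$ or $\QS$ is contained in $\Pclass^\PP$, and whether \cref{res:main} holds for a classical oracle.

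\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and logarithms are in base $2$. All polynomials are real. The \emph{weight} of a polynomial is the sum of the absolute values of its coefficients. Norms of tensors are Euclidean, and $\norm{f}_2=(\E f^2)^{1/2}$ for a random variable $f$.

\subsection{Complexity classes}

A \emph{unitary oracle} is a sequence $U=(U_s)_{s\geq1}$, where $U_s$ acts on $\poly(s)$ qubits. An oracle circuit consists of Hadamard, NOT and Toffoli gates, together with the gates $U_s$, their inverses and their controlled versions. The classes $\QMA^U$ and $\QCPH^U$ are defined as usual, with polynomial-time uniform oracle circuits as verifiers.

\begin{definition}
A promise problem is in $\QS^U$ if there is a polynomial-time uniform oracle verifier $V$, receiving mixed states $\rho,\sigma$ on polynomially many qubits, such that
\begin{align*}
x\text{ is a yes instance}&\implies\exists\rho\,\forall\sigma:\ \Pr[V^U(x,\rho\otimes\sigma)=1]\geq\tfrac23,\\
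x\text{ is a no instance}&\implies\forall\rho\,\exists\sigma:\ \Pr[V^U(x,\rho\otimes\sigma)=1]\leq\tfrac13.
\end{align*}
\end{definition}

\begin{definition}
A language $A$ is in $\PP^U$ if there is a polynomial-time uniform family of oracle circuits $\{C_y\}$ such that
\begin{align*}
y\in A\iff\Pr[C_y^U=1]>\tfrac12.
\end{align*}
The class $\BPdot\PP^U$ consists of the problems with a randomized polynomial-time many-one reduction to such a language, with error at most $\tfrac13$.
\end{definition}

For a Boolean oracle, these are the usual classes. We write $\BPP^{\PP^U\|t}$ for the languages decided with error at most $\tfrac13$ by a classical randomized polynomial-time machine which makes $t(n)$ rounds of parallel queries to a language in $\PP^U$. We write $\Pclass^{\QMA^U[\ell]}$ for the languages decided in deterministic polynomial time with $\ell(n)$ adaptive queries to a problem in $\QMA^U$, correctly for every completion of that problem.

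\subsection{Polynomial inequalities}

\begin{lemma}[Markov's inequality on integer points]\label{lem:markov}
Let $F$ be a univariate polynomial of degree at most $d$, and let $R\geq2d^2$ be an integer. If $\abs{F(r)}\leq B$ for $r=0,1,\dots,R$, then $\abs{F^{(j)}}\leq2B(2d^2/R)^j$ on $[0,R]$ for every $j\geq0$.
\end{lemma}
\begin{proof}
Let $m=\max_{[0,R]}\abs F$. Markov's inequality~\cite{BE95} gives $\abs{F'}\leq2d^2m/R$ on $[0,R]$. Every point is within $\tfrac12$ of an integer, so $m\leq B+m/2$. Now apply Markov's inequality $j$ times.
\end{proof}

\begin{theorem}\label{thm:anti}
There is an absolute constant $C$ such that the following hold for all $d\geq1$ and $\eps\in(0,1)$.
\begin{enumerate}
\item (Remez, see~\cite{BE95}.) If $F\neq0$ has degree at most $d$ and $I$ is an interval, then $\{r\in I:\abs{F(r)}\leq\eps^d\max_I\abs F\}$ has measure at most $4\eps\abs I$.
\item (Tur\'an--Nazarov~\cite{Naz93}.) If $h$ is a trigonometric polynomial of degree at most $d$ and $\theta$ is uniform in $[0,2\pi)$, then $\Pr[\abs{h(\theta)}<\eps^{2d}\max\abs h]\leq C\eps$.
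\item (Carbery--Wright~\cite{CW01}.) If $f\neq0$ is a polynomial of degree at most $d$ in independent standard Gaussians, then $\Pr[\abs f\leq\eps^d\norm f_2]\leq Cd\eps$.
\end{enumerate}
\end{theorem}

We also use the Hermite decomposition~\cite{OD14}. If $f$ is a polynomial in independent standard Gaussians, its Hermite component of degree $m$ has squared norm $\norm{\E\nabla^mf}^2/m!$.

\subsection{Random subspaces}

Let $G$ be an $N\times r$ matrix of independent standard Gaussians with columns $g_1,\dots,g_r$. Set $W_r=GG^T=\sum_mg_mg_m^T$ and $W_0=0$. For $r\leq N$, the column space of $G$ is a Haar-random subspace of dimension $r$. For a polynomial $q$ in the entries of an $N\times N$ matrix, we write
\begin{align*}
\norm q_{(r)}=\norm{q(W_r)}_2.
\end{align*}

\begin{lemma}\label{lem:symm}
If $q$ has degree at most $d$, then $\E q(W_r)$ is a polynomial in the integer $r\geq0$ of degree at most $d$.
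\end{lemma}
\begin{proof}
Expand a monomial of degree $k\leq d$ using $W_r=\sum_mg_mg_m^T$. The expectation of a term depends only on which of its $k$ column indices are equal. A pattern with $b$ distinct indices occurs $r(r-1)\cdots(r-b+1)$ times.
\end{proof}

\begin{definition}[The distribution $\mu_s$]\label{def:mu}
For $s\geq1$, let $N=2^{3s^2}$ and $R_i=2^{si}$. To sample $P\sim\mu_s$,
\begin{enumerate}
\item choose a scale $i\in[s]$ with probability $w_i=2^{-i}/(1-2^{-s})$,
\item choose $r$ uniformly from $[R_i]$, and
\item let $P$ be the orthogonal projector onto a Haar-random $r$-dimensional subspace of $\R^N$.
\end{enumerate}
\end{definition}

\section{A Jensen inequality for random subspaces}\label{sec:jensen}

In this section we prove \cref{res:jensen}. We first work with the matrices $W_r$ and pass to projectors at the end. Throughout, $s$ is larger than a suitable absolute constant, $N$ and $R_i$ are as in \cref{def:mu}, and $D=\lceil2^{3\sqrt s}\rceil$.

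\subsection{Decay of Hermite components}

The next lemma says that a polynomial which is bounded up to dimension $R$ has small effective degree at dimensions far below $R$. It uses the invariance of $GG^T$ under rotations of the columns of $G$, which has no analogue for sets of classical witnesses.

\begin{lemma}\label{lem:hermite}
Let $q$ have degree at most $D$ and let $R\geq18D^2$ be an integer. Suppose that $\norm q_{(r)}\leq B$ for $r=0,\dots,R$. For $D\leq r\leq R$, let $f(G)=q(GG^T)$ and let $f_j$ be its Hermite component of degree $2j$. Then $f=\sum_{j=0}^Df_j$, and for $j\geq1$,
\begin{align*}
\norm{f_j}_2^2\leq2B^2\left(\frac{36D^2r}{R}\right)^j.
\end{align*}
\end{lemma}
\begin{proof}
The polynomial $f$ is even and has degree at most $2D$, which gives the decomposition. Fix $j\in[D]$. For every integer $r\geq j$, define
\begin{align*}
A(r)=\E\left[\nabla_{g_1}^2\nabla_{g_2}^2\cdots\nabla_{g_j}^2f\right]\in(\R^N)^{\otimes2j}.
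\end{align*}
After averaging over $g_1,\dots,g_j$, each entry is the expectation of a fixed polynomial of degree at most $D$ in $\sum_{m>j}g_mg_m^T$. By \cref{lem:symm}, each entry of $A(r)$ is a polynomial in $r$ of degree at most $D$.

We first bound $A(r)$. Consider the Hermite component of $f$ which has degree $2$ in each of $j$ given columns and degree $0$ in the others. Its squared norm is $\norm{A(r)}^2/2^j$, and different sets of columns give orthogonal components. Therefore the polynomial
\begin{align*}
F(r)=\binom rj\frac{\norm{A(r)}^2}{2^j}
\end{align*}
lies in $[0,B^2]$ at the integers $j,\dots,R$. It vanishes at $0,\dots,j-1$ and has degree at most $3D$. For $j\leq r\leq R$, the remainder formula for interpolation at $0,\dots,j-1$ gives $F(r)=\binom rjF^{(j)}(\xi)$ for some $\xi\in[0,r]$. By \cref{lem:markov},
\begin{align}
\norm{A(r)}^2=2^jF^{(j)}(\xi)\leq2B^2\left(\frac{36D^2}{R}\right)^j.\label{eq:A}
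\end{align}

Next, we show that $A(r)$ controls all of $f_j$. Since $f(GO)=f(G)$ for every orthogonal $r\times r$ matrix $O$, the tensor $\E\nabla^{2j}f\in(\R^N)^{\otimes2j}\otimes(\R^r)^{\otimes2j}$ is invariant under $I\otimes O^{\otimes2j}$. For a perfect matching $\pi$ of $[2j]$, let $\delta_\pi\in(\R^r)^{\otimes2j}$ be the indicator of the index tuples which are constant on each pair of $\pi$. These tensors span the invariants of the orthogonal group~\cite{Wey39}. Hence
\begin{align*}
\E\nabla^{2j}f=\sum_\pi A_\pi\otimes\delta_\pi
\end{align*}
for some tensors $A_\pi$. Evaluate the second factor at a tuple which gives the pairs of $\pi$ the distinct values $1,\dots,j$. Only the term $\pi$ survives, so $A_\pi$ equals $A(r)$ up to the order of its tensor factors. There are $(2j-1)!!$ matchings and $\norm{\delta_\pi}=r^{j/2}$. Therefore,
\begin{align*}
\norm{f_j}_2^2=\frac{\norm{\E\nabla^{2j}f}^2}{(2j)!}\leq\frac{((2j-1)!!)^2}{(2j)!}\,r^j\norm{A(r)}^2\leq r^j\norm{A(r)}^2.
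\end{align*}
Combining this with \cref{eq:A} completes the proof.
\end{proof}

\subsection{A single scale}

We now show that any loss at one scale is a small fraction of the growth at the next.

\begin{lemma}\label{lem:scale}
Let $q$ have degree at most $D$, with $q(0)=1$ and $\norm q_{(r)}\leq2^D$ for $r=0,\dots,R_{s+1}$. For $i\in[s+1]$, let
\begin{align*}
B_i=\max_{r\in\{0,\dots,R_i\}}\norm q_{(r)},\qquad\beta_i=\log B_i,
\end{align*}
so that $0\leq\beta_1\leq\dots\leq\beta_{s+1}\leq D$. Let $a\in[0,D]$ and $\psi(v)=\min\{D,\max\{-a,\log\abs v\}\}$. Then for every $i\in[s]$ and uniformly random $r\in[R_i]$,
\begin{align*}
\E[\psi(q(W_r))]-\Pr\left[q(W_r)\leq\tfrac12\right]\geq\beta_i-\frac{\beta_{i+1}}4-2^{-s/10}.
\end{align*}
\end{lemma}
\begin{proof}
\emph{Case 1: $\beta_{i+1}\leq s/16$.} By \cref{lem:symm}, $\norm{q-1}_{(r)}^2$ is a polynomial in $r$ of degree at most $2D$. It vanishes at $0$ and is at most $4\cdot2^{s/8}$ on $0,\dots,R_{i+1}$. By \cref{lem:markov}, for $r\leq R_i$,
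\begin{align*}
\norm{q-1}_{(r)}^2\leq8\cdot2^{s/8}\cdot8D^2\cdot\frac{R_i}{R_{i+1}}\leq2^{-s/2}.
\end{align*}
Hence $\beta_i\leq2\cdot2^{-s/4}$, and $\abs{q(W_r)-1}\leq2^{-s/8}$ except with probability $2^{-s/4}$. The left side of the claim is therefore at least $-2\cdot2^{-s/8}-(D+1)2^{-s/4}\geq\beta_i-2^{-s/10}$.

\emph{Case 2: $\beta_{i+1}>s/16$.} Let $d=\lceil16\beta_{i+1}/s\rceil$ and $\eps=D^{-3}$. We will use
\begin{align*}
B_i\geq1,\qquad B_{i+1}\leq2^{sd/16},\qquad d\leq\frac{32\beta_{i+1}}s\leq D,\qquad\log\frac1\eps\leq10\sqrt s.
\end{align*}

First, we show that $\norm q_{(r)}$ is large for most $r$. Let $F$ be the polynomial with $F(r)=\norm q_{(r)}^2$, and let $F_0$ be its Taylor polynomial at $0$ of degree $d-1$. By \cref{lem:markov} on $[0,R_{i+1}]$, everywhere on $[0,R_i]$ we have
\begin{align*}
\abs{F-F_0}\leq2B_{i+1}^2(8D^22^{-s})^d\leq2^{-sd/4}.
\end{align*}
In particular, $\max_{[0,R_i]}\abs{F_0}\geq B_i^2/2$. By the Remez inequality, the subset of $[0,R_i]$ on which $\abs{F_0}\leq\eps^dB_i^2/2$ has measure at most $4\eps R_i$. It is a union of at most $d$ intervals, so it contains at most $4\eps R_i+d$ integers. At all other integers, $F(r)\geq\eps^dB_i^2/2-2^{-sd/4}\geq\eps^{2d}B_i^2$. Hence, except with probability $4\eps+2D/R_i$,
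\begin{align}
r\geq D\qquad\text{and}\qquad\norm q_{(r)}\geq\eps^dB_i.\label{eq:goodr}
\end{align}

Second, fix $r$ satisfying \cref{eq:goodr}. Write $q(GG^T)=f'+f''$, where $f'$ consists of the Hermite components of degree at most $2d$. We apply \cref{lem:hermite} with $R=R_{i+1}$. As $36D^2r/R_{i+1}\leq2^{-s/2}$,
\begin{align*}
\norm{f''}_2^2\leq2B_{i+1}^2\sum_{j>d}2^{-sj/2}\leq2^{-sd/4}.
\end{align*}
Thus $\norm{f'}_2\geq\eps^dB_i/2$. By the Carbery--Wright inequality, $\abs{f'}\geq\eps^{3d}B_i/2$ except with probability $2Cd\eps$. By the second moment bound, $\abs{f''}\leq\eps^{3d}/4$ except with probability $16\cdot2^{-sd/4}\eps^{-6d}\leq\eps$. When both hold, $\abs{q(W_r)}\geq\eps^{4d}B_i$.

The total failure probability is at most $5\eps+2D/R_i+2Cd\eps\leq1/D$. Outside of the failure event,
\begin{align*}
\psi(q(W_r))\geq\beta_i-40d\sqrt s\geq\beta_i-\frac{1280\beta_{i+1}}{\sqrt s}.
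\end{align*}
This lower bound is at most $D$, and $\psi\geq-D$ always, so the failure event costs at most $2$ in expectation. The left side of the claim is therefore at least $\beta_i-1280\beta_{i+1}/\sqrt s-3$. As $\beta_{i+1}>s/16$ and $s$ is large, this is at least $\beta_i-\beta_{i+1}/4$.
\end{proof}

\subsection{Combining the scales}

For $K\geq1$, let $\varphi_K(v)=\max\{-K,\log\abs v\}$.

\begin{theorem}[Jensen inequality for random subspaces]\label{thm:jensen}
Let $s$ be sufficiently large and let $K$ be an integer with $s\leq K\leq2^{\sqrt s}$. Let $q$ be a polynomial in the entries of an $N\times N$ matrix, with degree at most $K$, weight at most $2^K$ and $\abs{q(0)}\geq2^{-K}$. Then
\begin{align*}
\E_{P\sim\mu_s}[\varphi_K(q(P))]-\varphi_K(q(0))\geq\Pr_{P\sim\mu_s}[q(P)q(0)\leq0]-2^{-s/12}.
\end{align*}
\end{theorem}
\begin{proof}
Sample $i$ and $r$ as in \cref{def:mu}, and let $P$ project onto the range of $W_r$. Define
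\begin{align*}
\tilde q(W)=\frac{q\left(I-(I-W/N)^{5K}\right)}{q(0)}.
\end{align*}
Then $\tilde q(0)=1$ and $\deg\tilde q\leq5K^2\leq D$. For positive semidefinite $W$, every entry of $I-(I-W/N)^{5K}$ is at most $(2+\Tr W)^{5K}$ in absolute value, so $\abs{\tilde q(W)}\leq2^{2K}(2+\Tr W)^{5K^2}$. The variable $\Tr W_r$ is chi-squared with $Nr$ degrees of freedom, and its $m$th moment is at most $(Nr+2m)^m$. For $r\leq R_{s+1}\leq N$, this gives
\begin{align*}
\norm{\tilde q}_{(r)}\leq2^{2K}(2+N^2+20K^2)^{5K^2}\leq2^{2K}N^{15K^2}\leq2^D.
\end{align*}
We may therefore apply \cref{lem:scale} to $\tilde q$, with $a=K+\log\abs{q(0)}\in[0,2K]$. Since $w_{i+1}=w_i/2$ and all $\beta_i$ are nonnegative,
\begin{align*}
\sum_{i=1}^sw_i\left(\beta_i-\frac{\beta_{i+1}}4\right)\geq-\frac{w_s\beta_{s+1}}4\geq-2^{-s}D.
\end{align*}
Averaging over the scale $i$ thus gives
\begin{align}
\E[\psi(\tilde q(W_r))]\geq\Pr\left[\tilde q(W_r)\leq\tfrac12\right]-2^{-s/11}.\label{eq:wishart}
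\end{align}

It remains to compare $\tilde q(W_r)$ with $q(P)/q(0)$. The nonzero eigenvalues of $W_r/N$ are the eigenvalues of $G^TG/N$, and $\E\norm{G^TG/N-I}_F^2=r(r+1)/N$. As $r\leq2^{s^2}$, they all lie in $[\tfrac12,\tfrac32]$ except with probability $8\cdot2^{-s^2}$. When they do, the entries of $I-(I-W_r/N)^{5K}$ are within $2^{-5K}$ of those of $P$. Hence
\begin{align*}
\abs{q(0)\tilde q(W_r)-q(P)}\leq2^K\cdot K2^K\cdot2^{-5K}\leq2^{-2K}.
\end{align*}
This has two consequences. First, $q(P)q(0)\leq0$ implies $\tilde q(W_r)\leq2^{-K}\leq\tfrac12$. Second, $\psi$ is Lipschitz with constant $2^{a+1}=2^{K+1}\abs{q(0)}$, so $\psi(\tilde q(W_r))$ is within $2^{1-K}$ of
\begin{align*}
\psi(q(P)/q(0))=\varphi_K(q(P))-\varphi_K(q(0)).
\end{align*}
The equality uses $\abs{q(P)/q(0)}\leq2^{2K}\leq2^D$. Substituting into \cref{eq:wishart}, the total error is at most $2^{-s/11}+2^{1-K}+(2D+1)\cdot8\cdot2^{-s^2}\leq2^{-s/12}$.
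\end{proof}

\section{Counting queries along a chain of subspaces}\label{sec:chain}

In this section, we use \cref{thm:jensen} to prove a lower bound for the following problem.

\begin{problem}[Subspace chain]\label{prob:chain}
An instance of size $s$ is a tuple $x=(P_1,\dots,P_{2^s})$ of orthogonal projectors on $\R^N$, where $N=2^{3s^2}$, whose nonzero members form an initial segment. The task is to decide whether the number $J(x)$ of nonzero projectors is odd. The instance is \emph{rational} if all its entries are rational.
\end{problem}

A polynomial in the entries of $x$ is \emph{$K$-tame} if
\begin{enumerate}
\item it has degree at most $K$ and weight at most $2^K$,
\item its coefficients are rational with a common denominator at most $2^K$, and
\item its absolute value is at most $1$ on all instances.
\end{enumerate}
In \cref{sec:oracle} we check that the bias of a $\PP$ computation is tame.

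\subsection{Small biases}

The logarithm in \cref{thm:jensen} is truncated, whereas a circuit with a unitary oracle may have arbitrarily small bias. We show that such biases almost never occur on random subspaces. Restricting a polynomial to a random circle, as we do below, is an idea used by Kane in Gaussian space~\cite{Kan11}.

\begin{lemma}\label{lem:small}
Let $s$ be sufficiently large, $s\leq K\leq2^{\sqrt s}$, and let $p$ be $K$-tame. Let $x$ be an instance whose projectors are independent and Haar-random, of fixed ranks at most $R_s$. Then either $p$ vanishes on all instances with these ranks, or
\begin{align*}
\Pr[p(x)=0]=0\qquad\text{and}\qquad\Pr\left[\abs{p(x)}<2^{1-K^6}\right]\leq2^{-3K}.
\end{align*}
\end{lemma}
\begin{proof}
Suppose that $p$ does not vanish on all such instances, so that $\E p^2>0$. Write $P_j=V_jV_j^T$, where the $V_j$ are independent Haar-random orthonormal frames, and regard $p$ as a function of $V=(V_j)_j$.

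We first bound $\E p^2$ from below. Let $k=2K$ and $Z=\prod_{c=-k}^{2k}(N+c)$. A monomial of $p^2$ expands into monomials of degree at most $2k$ in the entries of at most $k$ columns of the frames. We integrate these columns out one at a time. Given the remaining ones, a column $v$ is uniform on the unit sphere in the range of $\Pi=I-\sum_uuu^T$, where $u$ ranges over the remaining columns from the same frame. This range has dimension $N'\in[N-k,N]$. The odd moments of $v$ vanish, and for $b\leq k$,
\begin{align*}
\E[v_{a_1}\cdots v_{a_{2b}}]=\frac{\sum_\pi\prod_{\{m,m'\}\in\pi}\Pi_{a_ma_{m'}}}{N'(N'+2)\cdots(N'+2b-2)},
\end{align*}
where $\pi$ ranges over the perfect matchings of $[2b]$. The numerator is an integer polynomial of degree at most $2b$ in the remaining columns, and the denominator divides $Z$. Hence every monomial has expectation in $Z^{-k}\mathbb Z$. It follows that
\begin{align*}
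\E p^2\geq\alpha:=2^{-2K}Z^{-k}=2^{-O(K^4)}.
\end{align*}
Since $\abs p\leq1$, we get $\Pr[p^2\geq\alpha/2]\geq\alpha/2$.

Now let $Y$ be an independent copy of $V$. For each $j$, let $X_j$ be a uniformly random frame of the same size which is orthogonal to both $V_j$ and $Y_j$. This is possible since $3R_s\leq N$. By orthogonal invariance, $(V_j,X_j)$ is a Haar-random frame. So for every $\theta$, the pair $(V,X)$ has the same distribution as
\begin{align*}
(V\cos\theta+X\sin\theta,\ -V\sin\theta+X\cos\theta).
\end{align*}
The function $h(\theta)=p(V\cos\theta+X\sin\theta)$ is a trigonometric polynomial of degree at most $2K$. Taking $\theta$ uniformly random and applying the Tur\'an--Nazarov inequality,
\begin{align*}
\Pr\left[\abs{p(V)}<\eps^{4K}\abs{p(X)}\right]=\Pr\left[\abs{h(\theta)}<\eps^{4K}\abs{h(\theta+\pi/2)}\right]\leq C\eps.
\end{align*}
The same holds for the pair $(X,Y)$. Therefore $\Pr[\abs{p(V)}<\eps^{8K}\abs{p(Y)}]\leq2C\eps$. As $V$ and $Y$ are independent,
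\begin{align*}
\Pr\left[\abs{p(V)}<\eps^{8K}\sqrt{\alpha/2}\right]\leq\frac{4C\eps}{\alpha}.
\end{align*}
Letting $\eps\to0$ gives the first claim. For the second, take $\eps=\alpha2^{-3K}/(4C)$, so that the threshold is $2^{-O(K^5)}\geq2^{1-K^6}$.
\end{proof}

\subsection{The round lower bound}

A \emph{$(K,t)$-algorithm} is a randomized algorithm which comes with a fixed list of at most $2^K$ polynomials, each of them $K$-tame. In each of $t$ rounds, it selects $K$ polynomials $p$ from the list, based on its random seed and the earlier answers, and learns for each whether $p(x)>0$. It then outputs a bit determined by the seed and the answers.

\begin{theorem}\label{thm:rounds}
Let $s$ be sufficiently large, and let $K$ and $M$ be positive integers with $s\leq K\leq2^{\sqrt s/6}$ and $M\leq2^{s/12}$. Suppose that a $(K,t)$-algorithm solves \cref{prob:chain} with error at most $\tfrac13$ on every rational instance of size $s$ with $J(x)\leq M$. Then
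\begin{align*}
M\leq3(4K^7)^t.
\end{align*}
\end{theorem}
\begin{proof}
Sample $P_1,\dots,P_M\sim\mu_s$ independently, and let $x_j=(P_1,\dots,P_j,0,\dots,0)$ for $0\leq j\leq M$. Then $J(x_j)=j$. Run the algorithm on all $x_j$ with the same random seed. Let $\tau_a(j)$ be the answers in the first $a$ rounds on $x_j$, and define
\begin{align*}
c_a=\E\abs*{\{0\leq j<M:\tau_a(j)\neq\tau_a(j+1)\}}.
\end{align*}

We first bound $c_t$ from below. By \cref{lem:small}, almost surely each polynomial in the list is either nonzero at $x_j$ or zero on all instances with the same ranks as $x_j$. Hence all answers are locally constant around $x_j$ among instances with these ranks. Rational instances are dense there, so the algorithm also has error at most $\tfrac13$ on $x_j$. The correct outputs alternate along the chain, so the outputs on $x_j$ and $x_{j+1}$ differ with probability at least $\tfrac13$. Therefore,
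\begin{align}
c_t\geq M/3.\label{eq:lower}
\end{align}

Next, we bound $c_{a+1}$ in terms of $c_a$. Write $\varphi=\varphi_{K^6}$. Call $j$ \emph{degenerate} if some $p$ in the list satisfies $0<\abs{p(x_j)}<2^{1-K^6}$. By \cref{lem:small} and a union bound, each $j$ is degenerate with probability at most $2^{-2K}$.

Fix $u\in[K]$, and let $p_j$ be the $u$th polynomial selected in round $a+1$ on input $x_j$. It is determined by the seed and $\tau_a(j)$, and hence by the seed and $P_1,\dots,P_j$. Let $E_j$ be the event that exactly one of $p_j(x_j)$ and $p_j(x_{j+1})$ is positive, and let
\begin{align*}
\Delta_j=\varphi(p_j(x_{j+1}))-\varphi(p_j(x_j)).
\end{align*}
Condition on the seed and on $P_1,\dots,P_j$. The polynomial $q(P)=p_j(P_1,\dots,P_j,P,0,\dots,0)$ has degree at most $K$ and weight at most $2^K$, since the entries of a projector lie in $[-1,1]$. There are two cases.
\begin{itemize}
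\item If $\abs{q(0)}\geq2^{-K^6}$, we apply \cref{thm:jensen} with parameter $K^6$. The conditional probability of $E_j$ is at most the conditional expectation of $\Delta_j$ plus $2^{-s/12}$.
\item Otherwise, $\varphi(q(0))=-K^6$ and so $\Delta_j\geq0$. Suppose that $E_j$ occurs and neither $j$ nor $j+1$ is degenerate. Then $q(0)=0$ and $q(P_{j+1})\geq2^{1-K^6}$, which gives $\Delta_j\geq1$.
\end{itemize}
Removing the conditioning, $\Pr[E_j]\leq\E\Delta_j+2^{-s/12}+2^{1-2K}$.

Split $\{0,\dots,M-1\}$ into maximal intervals on which $\tau_a(j)$ is constant. The expected number of intervals is at most $1+c_a$. On each interval the polynomial $p_j$ is fixed, so the sum of the $\Delta_j$ telescopes. This sum is at most $K^6$, because $\varphi(p(x))\in[-K^6,0]$. Hence
\begin{align*}
\sum_{j=0}^{M-1}\Pr[E_j]\leq K^6(1+c_a)+M\left(2^{-s/12}+2^{1-2K}\right)\leq K^6(1+c_a)+2.
\end{align*}
If $\tau_{a+1}(j)\neq\tau_{a+1}(j+1)$, then either $\tau_a(j)\neq\tau_a(j+1)$, or the two runs select the same polynomials in round $a+1$ and $E_j$ occurs for some $u\in[K]$. Therefore,
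\begin{align*}
1+c_{a+1}\leq1+c_a+K\left(K^6(1+c_a)+2\right)\leq4K^7(1+c_a).
\end{align*}
As $c_0=0$, we get $c_t\leq(4K^7)^t$. Together with \cref{eq:lower}, this proves the theorem.
\end{proof}

\section{Quantum proofs and counting in a relativized world}\label{sec:oracle}

Our oracle holds one instance $x^{(s)}=(P_1,\dots,P_{2^s})$ of \cref{prob:chain} for every size $s$. It is given by the reflection
\begin{align*}
U_s=\sum_{j\in[2^s]}|j\rangle\langle j|\otimes(I-2P_j),
\end{align*}
which acts on $s+3s^2$ qubits. Call a function $\ell:\mathbb N\to\mathbb N$ \emph{admissible} if it is positive, polynomially bounded and computable in time $\poly(n)$. For admissible $\ell$, let $s(n)=n+12\ell(n)$ and $M(n)=2^{\ell(n)}-1$, and define
\begin{align*}
L_\ell^U=\left\{1^n:\min\{J(x^{(s(n))}),M(n)\}\text{ is odd}\right\}.
\end{align*}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
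For every such oracle $U$ and every admissible $\ell$, we have $L_\ell^U\in\Pclass^{\QMA^U[\ell]}\cap\QS^U$.
\end{lemma}
\begin{proof}
Write $s=s(n)$, $M=M(n)$ and $J'=\min\{J(x^{(s)}),M\}$. A Hadamard test on $U_s$ with index $j$ accepts a state $\rho$ with probability $\Tr(P_j\rho)$. We call it \emph{test $j$}. It shows that deciding whether $P_j\neq0$ is in $\QMA^U$, with completeness $1$ and soundness $0$. Binary search finds $J'\in\{0,\dots,2^\ell-1\}$ with $\ell$ such queries.

For $\QS^U$, each player sends an index in $\{0,\dots,M\}$ and a state of dimension $N$. The verifier measures the indices, obtaining $a$ from the first player and $b$ from the second. It rejects unless $a$ is odd and the first state passes test $a$. It then rejects if $b$ is even, $b>a$ and the second state passes test $b$. Otherwise, it accepts.

If $J'$ is odd, the first player sends $J'$ and a state in the range of $P_{J'}$. No test $b$ with $J'<b\leq M$ can be passed, so the verifier accepts with certainty. If $J'=0$, the first player can pass no test. If $J'>0$ is even, the second player sends $J'$ and a state in the range of $P_{J'}$. Any odd $a$ whose test is passed satisfies $a<J'$, so the verifier rejects with certainty.
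\end{proof}

\subsection{The separation}

\begin{theorem}\label{thm:oracle}
There exists a unitary oracle $U$ such that the following hold for all admissible $t$ and $\ell$.
\begin{enumerate}
\item If $\ell(n)=O(t(n)\log n)$, then $\Pclass^{\QMA^U[\ell]}\subseteq\BPP^{\PP^U\|t}$.
\item Otherwise, $\Pclass^{\QMA^U[\ell]}\cap\QS^U\not\subseteq\BPP^{\PP^U\|t}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first item holds for every $U$. The proof that $\QMA\subseteq\PP$ in~\cite{MW05} amplifies the verifier without lengthening the witness and runs it on the maximally mixed state. Hence every problem in $\QMA^U$ has a completion in $\PP^U$. In one round, we query this completion at all polynomially many nodes in the next $\lceil\ell/t\rceil=O(\log n)$ levels of the query tree.

For the second item, by \cref{lem:upper} it suffices to ensure that $L_\ell^U\notin\BPP^{\PP^U\|t}$. Enumerate the countably many tuples $(t,\ell,\calM,\{C_y\})$ in which $t,\ell$ are admissible, $\ell(n)/(t(n)\log n)$ is unbounded, $\calM$ is a clocked randomized polynomial-time machine with $t$ rounds of queries, and $\{C_y\}$ is a polynomial-time uniform family of oracle circuits. We handle one tuple per stage. At the start of a stage, finitely many instances $x^{(s)}$ have been fixed, and all of them are rational. We provisionally set all other instances to zero.

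Consider a large $n$, so that the instance of size $s=s(n)$ has not been fixed, and treat that instance $x$ as a variable. For each string $y$ that $\calM(1^n)$ has time to write, let
\begin{align*}
p_y(x)=\Pr[C_y^U=1]-\tfrac12.
\end{align*}
Let $T=\poly(n)$ bound the running time of $\calM$ and the numbers of gates and qubits in these circuits. An amplitude of $C_y$ is a sum of at most $2^{T^2}$ products of at most $T$ matrix entries. Each entry is either a constant in $[-1,1]$ or has the form $\delta_{ab}-2(P_j)_{ab}$. Hence $p_y$ has degree at most $2T$ and weight $2^{O(T^2)}$. The factors $1/\sqrt2$ from Hadamard gates become powers of $\tfrac12$ after squaring, and the previously fixed instances have a common denominator which does not depend on $n$. So the coefficients of $p_y$ have a common denominator $2^{O(T)}$.

It follows that $\calM(1^n)$ is a $(K,t(n))$-algorithm for some $K=\poly(n)$, and we may take $K\geq s$. Since $s\geq n$, we have $K\leq2^{\sqrt s/6}$ for large $n$. We also have $M(n)\leq2^{s/12}$ by the choice of $s(n)$. As $\ell(n)/(t(n)\log n)$ is unbounded, we can choose an arbitrarily large $n$ with
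\begin{align*}
M(n)=2^{\ell(n)}-1>3(4K^7)^{t(n)}.
\end{align*}
By \cref{thm:rounds}, there is a rational instance $x$ with $J(x)\leq M(n)$ on which $\calM(1^n)$ errs with probability greater than $\tfrac13$. Fix $x^{(s)}=x$. Also fix to zero every unfixed instance of size at most $\max\{s,T\}$, so that later stages do not affect this computation. After all stages, no machine in the enumeration decides its language $L_\ell^U$.
\end{proof}

Taking $t=1$ and $\ell(n)=n+1$, and recalling \cref{obs:qcph}, we obtain \cref{res:main}.

\begin{corollary}\label{cor:main}
There exists a unitary oracle $U$ such that
\begin{align*}
\QCPH^U\subseteq\BPdot\PP^U\text{, but }\quad\Pclass^{\QMA^U}\cap\QS^U\not\subseteq\BPdot\PP^U.
\end{align*}
\end{corollary}

\end{document}
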